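\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{fact}[theo]{Fact}
\newtheorem{theor}{Theorem}
\renewcommand{\thetheor}{\Alph{theor}}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exem}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\CC}{\mathcal C}
\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\dpr}{dp}

\title{Dimensions of imaginaries in non-Archimedean geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

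\begin{document}

\begin{abstract}
F.~Martin defined a mixed dimension for subsets of $K^m\times\Gamma^n\times k^p$ that are definable in an algebraically closed valued field, possibly with Lipshitz's analytic structure. We extend it to the geometric sorts, hence to all imaginaries of ACVF, and we show that his bound on the dimension of images is optimal. Its closure under that bound extends to every interpretable set of every $C$-minimal field. We prove that the associated integer is the dp-rank. On the geometric sorts we prove that it is also the least dimension of a subset of an affine space mapping onto the given set. It follows that, on these sorts, dp-rank is definable in families and is the only solution of Martin's axioms.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be an algebraically closed field with a non-trivial valuation $v$, written additively. We denote by $\OO$, $\mm$, $\Gamma$ and $k$ its valuation ring, maximal ideal, value group and residue field. In the \emph{algebraic setting}, $K$ is a pure valued field, that is, a model of ACVF. In the \emph{analytic setting}, it carries the structure introduced by Lipshitz \cite{Lip}. Both are examples of $C$-minimal fields.

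\subsection{Motivations from imaginaries}

In these two settings, Martin \cite{Mar} attaches to each definable $X\subset K^m\times\Gamma^n\times k^p$ a finite set $\dim X\subset\N^3$. It is a lower set for the componentwise order. The triple $(a,b,c)$ belongs to it when $X$ contains a family, with an $a$-dimensional base in $K^m$, of products of a $b$-dimensional subset of $\Gamma^n$ by a $c$-dimensional subset of $k^p$. For a lower set $D$, put
\[
D^\sharp=\{(a-i-j,\ b+i,\ c+j) : (a,b,c)\in D,\ i,j\geq0,\ i+j\leq a\}.
\]
Martin proves that $\dim$ is invariant under definable bijections and that $\dim f(X)\subset(\dim X)^\sharp$ for every definable map $f$. The largest value of $a+b+c$ on $\dim X$ is an integer $\dim_\N X$. On nonempty sets it satisfies the following axioms.
\begin{center}
\begin{tabular}{|c|l|}
\hline
Dim 0 & The sets of dimension $0$ are the finite sets.\\
Dim 1 & Subsets of $K^m$ have their usual dimension.\\
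Dim 2 & Subsets of $\Gamma^n$ have their o-minimal dimension.\\
Dim 3 & Definable maps do not increase dimension.\\
Dim 4 & The dimension of $X\cup Y$ is the larger of the two dimensions.\\
Dim 5 & The dimension of $X\times Y$ is the sum of the two dimensions.\\
\hline
\end{tabular}
\end{center}

These three sorts do not account for all quotients of definable sets. One also needs the \emph{geometric sorts}: $K$, the set $\mathsf S_n$ of lattices $\Lambda\subset K^n$, and the set $\mathsf T_n$ of pairs $(\Lambda,\xi)$ with $\xi\in\Lambda/\mm\Lambda$. We have $\Gamma=\mathsf S_1$ and $k\subset\mathsf T_1$. In the algebraic setting every interpretable set embeds definably in a product of geometric sorts \cite{HHM06}. In the analytic setting there are further imaginaries \cite{HHM13}.

\begin{exem}
The map $K\to K/\OO$ has infinite image and one-dimensional fibres. So the dimension of a quotient cannot be obtained by subtracting the dimension of the classes. That difference is a useful invariant \cite{Gag}, but it vanishes on $\Gamma$, on $k$ and on every $\mathsf S_n$.
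\end{exem}

\subsection{Interpretable sets}

Our first result extends Martin's theory to imaginaries.

\begin{theor}[Theorems \ref{thm:Dim} and \ref{thm:dim}]\label{A}
In any $C$-minimal field, one can attach to every interpretable set $X$ a finite lower set $\Dim X=(\Dim X)^\sharp\subset\N^3$ in such a way that $\Dim f(X)\subset\Dim X$ for definable $f$,
\[
\Dim(X\cup Y)=\Dim X\cup\Dim Y,\qquad \Dim(X\times Y)=\Dim X+\Dim Y .
\]
In the algebraic and analytic settings, Martin's $\dim$ extends to all definable sets in the geometric sorts. The extension is invariant under definable bijections and obeys the same rules for unions and products. Moreover
\[
\Dim X=(\dim X)^\sharp=\bigcup_f\dim f(X),
\]
where $f$ ranges over the definable maps from $X$ to the geometric sorts.
\end{theor}

We put $\dim_\N X=\max\{a+b+c:(a,b,c)\in\Dim X\}$. This agrees with the previous notation.

\subsection{Generic points as a tool for dimension}

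A central formula of \cite{Mar} computes the dimension of a subanalytic set from the value groups and residue fields of its Berkovich points. The next theorem gives such a formula for imaginaries. For an imaginary $e$ and a model $M$, let $|d(e/M)|$ be the rank over $M$ of $\Gamma\cap\acl(Me)$ plus the rank over $M$ of $k\cap\acl(Me)$.

\begin{theor}[Theorem \ref{thm:dp}]\label{B}
Let $X$ be a nonempty set interpretable over a model $M$ in a $C$-minimal field. Then
\[
\dpr(X)=\dim_\N X=\max_{e\in X}|d(e/M)|,
\]
where $\dpr$ is the dp-rank and $e$ ranges over the points in a saturated extension.
\end{theor}

It was already known that dp-rank satisfies the axioms above on all interpretable sets; the main point is its subadditivity, due to Kaplan, Onshuus and Usvyatsov \cite{KOU}. What is new is its computation. For subsets of $K^m$, Simon \cite{Sim14} showed that dp-rank is the usual dimension and is definable in families, but his results concern real sorts only. Hrushovski and Rideau-Kikuchi \cite[Proposition 2.33]{HR} bound the value group rank and the stable rank in ACVF by Zariski dimension.

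Halevi, Hasson and Peterzil \cite{HHP22} study an interpretable set through its subsets that map finite-to-one into powers of $K$, $\Gamma$, $k$ or $K/\OO$. In an interpretable group, the subgroup built from these subsets can have smaller dp-rank than the group \cite{HHP25}. Theorem \ref{B} shows that nothing is lost if one uses quotients of subsets instead.

\subsection{Dimension and coverings}

By Dim 1 and Dim 3, a surjection onto $X$ from a subset of $K^N$ gives an upper bound for any dimension of $X$. We prove that the best such bound is exact for a class of sets that we call \emph{solvable} (Definition \ref{def:solv}). This class contains all definable sets in the geometric sorts, so in ACVF it contains every interpretable set.

\begin{theor}[Theorem \ref{thm:cover}, Corollaries \ref{cor:def} and \ref{cor:uniq}]\label{C}
In the algebraic and analytic settings, in any characteristic, the following hold.
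\begin{enumerate}
\item Let $\pi:Y\to X$ be a definable surjection, with $Y\subset K^N$ and $X$ solvable and nonempty. There is a definable $Y'\subset Y$ with $\pi(Y')=X$ and $\dim_\N Y'=\dpr(X)$.
\item Dp-rank is definable in definable families of solvable sets.
\item On the geometric sorts, $\dim_\N$ is the only $\N$-valued function satisfying Dim 0--Dim 5.
\end{enumerate}
\end{theor}

For instance, let $E$ be an equivalence relation on $Y\subset K^N$ definable in ACVF. By (1), the least dimension of a Zariski closed set meeting every class is the dp-rank of $Y/E$.

We have not been able to remove the solvability hypothesis in the analytic setting. We do show that (2) fails there if the integer $\dim_\N$ is replaced by the set $\Dim$.

\subsection*{Organization of the paper}
Section \ref{sec:prelim} collects facts on $C$-minimal fields and on their one-dimensional torsors. Theorems \ref{A}, \ref{B} and \ref{C} are proved in Sections \ref{sec:mixed}, \ref{sec:dp} and \ref{sec:cover}. Sections \ref{sec:dp} and \ref{sec:cover} are independent of each other, except for the translation of Theorem \ref{C} into dp-rank. Section \ref{sec:ex} contains the analytic example.

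\section{Preliminaries}\label{sec:prelim}

\subsection{$C$-minimal fields}

An expansion of an algebraically closed non-trivially valued field is \emph{$C$-minimal} if, in all elementary extensions, every definable subset of the field is a Boolean combination of balls and points. In the analytic setting this is a theorem of Lipshitz and Robinson \cite{LR}.

From now on $K$ is a sufficiently saturated and homogeneous $C$-minimal field, with a constant $t\neq0$ such that $v(t)>0$. We work in $K^{\mathrm{eq}}$. Thus \emph{definable} means interpretable with parameters, and $\acl$ and $\dcl$ include imaginaries. Parameter sets are small, and a \emph{model} is a small elementary submodel of $K$.

\begin{fact}\label{fact}\leavevmode
\begin{enumerate}
\item The induced structure on $\Gamma$ is o-minimal and that on $k$ is strongly minimal. Both are stably embedded and eliminate imaginaries. Definable subsets of $\Gamma^b\times k^c$ are finite unions of products \cite[\S2.1]{Joh}.
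\item On $K$, $\acl$ satisfies exchange \cite{Joh}. We write $\dim(x/A)$ for the resulting rank. A definable subset of $K^a$ has dimension $a$ if and only if it has nonempty interior \cite[\S6]{HM}.
\item $K$ has dp-rank one \cite{DGL}. Hence, if finitely many infinite sequences are mutually indiscernible over $A$ and $y\in K$, then after discarding at most one of them they are mutually indiscernible over $Ay$ \cite{KOU}, \cite[\S4.2]{Sim15}.
\end{enumerate}
\end{fact}

Imaginary parameters are allowed in (2), because naming them preserves $C$-minimality. The sorts $K$, $\Gamma$ and $k$ eliminate $\exists^\infty$.

Recall that $\dpr(X)\geq n$ if and only if there are formulas $\varphi_1,\dots,\varphi_n$ and tuples $w_{ij}$ ($i\leq n$, $j\in\Q$) with the following property: for each $\eta\in\Q^n$, some $e\in X$ satisfies $\varphi_i(e,w_{ij})\Leftrightarrow j=\eta_i$ for all $i,j$. The rows $(w_{ij})_j$ may be taken mutually indiscernible over any given set \cite[\S2]{KOU}.

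Some of our results use the following hypothesis.
\begin{equation}\tag{H}\label{H}
\text{For every model $M$ and every $x\in K^m$, the field $K\cap\acl(Mx)$ is a model.}
\end{equation}
In the algebraic setting, \eqref{H} follows from model completeness. It also holds in the analytic setting. Indeed, the algebraic closure of a subfield closed under the analytic functions is again closed under them, and the theory of algebraically closed valued fields with this analytic structure eliminates quantifiers \cite[\S4.5]{CL}.

\subsection{Free tuples and large sets}

For $s=(a,b,c)\in\N^3$, put $\Pi^s=K^a\times\Gamma^b\times k^c$ and $|s|=a+b+c$. Elements of $\Pi^s$ are \emph{tuples of type $s$}. Such a tuple is \emph{free over $A$} if none of its coordinates is algebraic over $A$ and the preceding coordinates. A definable $Z\subset\Pi^s$ is \emph{large} if
\[
\exists^\infty z_1\cdots\exists^\infty z_{|s|}\quad (z_1,\dots,z_{|s|})\in Z.
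\]
This condition is definable in families. An $A$-definable set is large if and only if it contains a tuple free over $A$.

\begin{lemme}\label{lem:aux}
If $g$ is a finite tuple from the sorts $\mathsf S_n$ and $\mathsf T_n$, then $K\cap\acl(Ag)=K\cap\acl(A)$ for every $A$.
\end{lemme}

\begin{proof}
The natural surjections $GL_n(K)\to\mathsf S_n$ and $GL_n(K)\times\OO^n\to\mathsf T_n$ have open fibres. So there is $x\in K^N$ with $g\in\dcl(x)$ and $\dim(x/Ag)=N$. If $y\in K\cap\acl(Ag)$, then $\dim(xy/A)=N=\dim(x/Ay)$. Hence $\dim(y/A)=0$.
\end{proof}

\begin{lemme}\label{lem:box}
A definable $Z\subset\Pi^{(a,b,c)}$ is large if and only if it contains a set $U\times V\times W$, where $U\subset K^a$ is a product of infinite balls, $V\subset\Gamma^b$ is a product of nonempty open intervals and $W\subset k^c$ is large.
\end{lemme}

\begin{proof}
Such products are large. Conversely, let $Z$ be $A$-definable and let $(x,\gamma,\lambda)\in Z$ be free over $A$. The fibre $Z_x$ is large. By Fact \ref{fact}(1) it contains some $V\times W$ as in the statement, defined over a tuple $g$ from $\Gamma$ and $k$. By Lemma \ref{lem:aux}, $x$ is still free over $Ag$. So $\{x':V\times W\subset Z_{x'}\}$ has dimension $a$, and has nonempty interior.
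\end{proof}

For an imaginary $e$, let $d(e/A)=(b,c)$, where $b$ and $c$ are the ranks over $A$ of $\Gamma\cap\acl(Ae)$ and $k\cap\acl(Ae)$. Put $|d(e/A)|=b+c$. By Fact \ref{fact}(1), subsets of $\Gamma^n$ or $k^n$ definable over $Ae$ are defined over the elements of $\Gamma$ or $k$ in $\dcl(Ae)$. This gives
\begin{equation}\label{eq:add}
d(ee'/A)=d(e/A)+d(e'/Ae).
\end{equation}
Using the order on $\Gamma$ and symmetric functions on $k$, one can always choose bases of $\Gamma\cap\acl(Ae)$ and $k\cap\acl(Ae)$ inside $\dcl(Ae)$.

\begin{lemme}\label{lem:lower}
If $X$ is $A$-definable and $e\in X$, then $|d(e/A)|\leq\dpr(X)$. In particular,
\begin{equation}\label{eq:abh}
|d(x/A)|\leq\dim(x/A)\qquad\text{for all }x\in K^m .
\end{equation}
\end{lemme}

\begin{proof}
Let $(b,c)\leq d(e/A)$. There is a definable partial map $f:X\to\Gamma^b\times k^c$ with large image. This image contains some $V\times W$ as in Lemma \ref{lem:box}. For $i\leq b$, choose distinct elements $w_{ij}$ in the $i$-th side of $V$. For $i>b$, choose all the $w_{ij}\in k$ independent over the parameters of $W$. Every tuple $(w_{i\eta_i})_i$ lies in $V\times W$, so the formulas $f_i(x)=w_{ij}$ show that $\dpr(X)\geq b+c$.

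For $X=K$ we get $|d(y/A)|\leq1$ for all $y\in K$, and \eqref{eq:abh} follows from \eqref{eq:add}.
\end{proof}

\subsection{Lines}

Let $I\subset K$ be $0$ or an $A$-definable ball around $0$. A \emph{line over $A$} is an $A$-definable set $L$ with an $A$-definable simply transitive action of such a group $K/I$. The \emph{balls} of $L$ are its points, $L$ itself, and the orbits of the groups $J/I$, where $J\supset I$ is a ball around $0$. For distinct $u,u'\in L$, the valuation $v(u-u')$ is well defined. Two balls are nested or disjoint, and no ball is a finite union of proper subballs.

A ball of $K$ that is not a union of cosets of $I$ meets only one coset. So, by $C$-minimality, every definable $U\subset L$ is a Boolean combination of balls of $L$. Its indicator function is therefore an integral linear combination of indicator functions of balls. The latter are linearly independent, as one sees by evaluating a relation at a point of a maximal ball outside the smaller ones. The expression is thus unique. We call the balls occurring in it the \emph{balls of $U$}. If $U$ is $A$-definable, they are defined over $\acl(A)$.

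\begin{lemme}\label{lem:line}
Let $A=\acl(A)$, let $L$ be a line over $A$, and let $u\in L$ have non-isolated type over $A$. Let $\CC$ be the chain of $A$-definable balls containing $u$.
\begin{enumerate}
\item If $d(u/A)=0$, then $\CC$ has no least element, and $\bigcap\CC$ contains no $A$-definable ball. In that case $\bigcap\CC$ is the set of realizations of $\tp(u/A)$.
\item Every $A$-definable $U\subset L$ containing $u$ contains some $u'$ with $d(u'/A)\neq0$.
\end{enumerate}
\end{lemme}

\begin{proof}
(1) Let $\beta$ be an $A$-definable ball not containing $u$. The distance $v(u-\beta)$ lies in $\Gamma\cap\dcl(Au)\subset A$. So the smallest ball $\beta^+$ containing $\beta$ and $u$, which is closed, belongs to $\CC$.

Suppose that $\CC$ has a least element $\beta_0$. If $\beta_0$ has no proper $A$-definable subball, it isolates $\tp(u/A)$. Otherwise every such subball $\beta$ has $\beta^+=\beta_0$. Then $\beta_0$ is closed, and $\beta$ lies in a maximal proper subball of $\beta_0$, which is $A$-definable. If only finitely many maximal proper subballs are $A$-definable, removing them from $\beta_0$ isolates $\tp(u/A)$.

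So there are at least two of them. Pick points $u_1,u_2$ in these two. The element $\res((u-u_1)/(u_2-u_1))$ does not depend on the choice of the points, so it lies in $k\cap\dcl(Au)\subset A$. It determines the maximal proper subball containing $u$, which therefore belongs to $\CC$. This contradicts the choice of $\beta_0$.

Thus $\CC$ has no least element. If an $A$-definable ball $\beta$ were contained in $\bigcap\CC$, then $\beta$ or $\beta^+$ would be one. It follows that each $A$-definable ball either belongs to $\CC$ or is disjoint from some member of $\CC$. This gives the last assertion.

(2) We may assume $d(u/A)=0$. The last remark, applied to the balls of $U$, shows that $U$ contains some $\beta_1\in\CC$. Since $\CC$ has no least element, it contains some $\beta_2\subset\beta_1$ of a different radius. The $A$-definable function $u'\mapsto v(u'-\beta_2)$ on $\beta_1\setminus\beta_2$ has infinite image, so it takes a value outside $A$.
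\end{proof}

\section{Mixed dimension of interpretable sets}\label{sec:mixed}

\subsection{Definition and general properties}

\begin{defi}
For a definable set $X$, let $\Dim X$ be the set of $s\in\N^3$ for which there is a definable $\Phi\subset X\times\Pi^s$ whose fibres over $X$ are finite and whose projection to $\Pi^s$ is large.
\end{defi}

\begin{rem}\label{rem:pts}
Suppose that $X$ is $A$-definable, $e\in X$, and $\acl(Ae)$ contains a tuple of type $s$ free over $A$. Then $s\in\Dim X$. Conversely, if $s\in\Dim X$, such an $e$ exists whenever $\Phi$ is $A$-definable. The conditions on $\Phi$ are first order in its parameters, once a bound on the fibres is fixed. So one may take for $A$ any model over which $X$ is defined.
\end{rem}

\begin{theo}\label{thm:Dim}
$\Dim X$ is a finite lower set, and $(\Dim X)^\sharp=\Dim X$. Moreover:
\begin{enumerate}
\item $\Dim f(X)\subset\Dim X$ for every definable map $f$;
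\item $\Dim(X\cup Y)=\Dim X\cup\Dim Y$;
\item $\Dim(X_1\times X_2)=\Dim X_1+\Dim X_2$.
\end{enumerate}
\end{theo}

\begin{proof}
Subtuples of free tuples are free, so $\Dim X$ is a lower set. An infinite ball of $K$ has a definable partial map onto an interval of $\Gamma$, and another onto $k$. With Lemma \ref{lem:box}, this gives $(\Dim X)^\sharp=\Dim X$. Hence $|s|\leq\dpr(X)$ for $s\in\Dim X$, by Lemma \ref{lem:lower}, and $\Dim X$ is finite. Assertions (1) and (2) follow from Remark \ref{rem:pts}. In (3), the inclusion $\supset$ follows from Lemma \ref{lem:box}.

For the other inclusion, let $X_1,X_2$ be $A$-definable and let $e_i\in X_i$. Suppose that $(x,\gamma,\lambda)\in\acl(Ae_1e_2)$ is free over $A$, of type $(a,b,c)$. Split $x$ into subtuples $x'$ and $x''$, of lengths $a_1$ and $a_2$, so that $x''$ is a basis of $x$ over $Ae_1$. Put
\[
(b_1,c_1)=d(e_1/Ax),\qquad (b_2,c_2)=d(e_2/Axe_1).
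\]
The tuple $x'$ lies in $\acl(Ax''e_1)$ and is free over $Ax''$. Remark \ref{rem:pts}, applied over $Ax''$, gives $(a_1,b_1,c_1)\in\Dim X_1$. The tuple $x''$ lies in $\acl(Ae_1e_2)$ and is free over $Ae_1$, and $\acl(Ae_1x'')=\acl(Ae_1x)$. The same remark, applied over $Ae_1$, gives $(a_2,b_2,c_2)\in\Dim X_2$.

Finally $(b,c)\leq d(e_1e_2/Ax)=(b_1+b_2,c_1+c_2)$ by \eqref{eq:add}. Since a sum of lower sets is a lower set, $(a,b,c)\in\Dim X_1+\Dim X_2$.
\end{proof}

As $\Dim X=(\Dim X)^\sharp$, the maximum defining $\dim_\N X$ is reached with $a=0$. Thus, for every model $M$ over which the nonempty set $X$ is defined,
\begin{equation}\label{eq:gen}
\dim_\N X=\max_{e\in X}|d(e/M)|.
\end{equation}
By \eqref{eq:abh}, $\dim_\N$ is the usual dimension on subsets of $K^m$. By \eqref{eq:gen}, it is also the usual dimension on subsets of $\Gamma^n$ and of $k^p$.

\subsection{The geometric sorts, link with Martin's dimension}

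Assume \eqref{H}. Let $X\subset K^m\times G$ be defined over a model $M$, where $G$ is a product of sorts $\mathsf S_n$ and $\mathsf T_n$. We define
\[
\dim X=\{(a,b,c):\ \exists x\in K^m,\ \dim(x/M)\geq a\text{ and }(0,b,c)\in\Dim X_x\}.
\]
This does not depend on $M$. Indeed, for a larger model $M'$ we have $\dim(x/M')\leq\dim(x/M)$, with equality for a suitable $M$-conjugate of $x$.

If $X\subset K^m\times\Gamma^n\times k^p$, then $(0,b,c)\in\Dim X_x$ exactly when $X_x$ contains the product of a $b$-dimensional subset of $\Gamma^n$ by a $c$-dimensional subset of $k^p$. So we recover the dimension of \cite[\S\S4.3 and 5.2]{Mar}.

\begin{theo}\label{thm:dim}
Assume \eqref{H}. For definable sets in the geometric sorts:
\begin{enumerate}
\item $\dim$ is invariant under definable bijections;
\item $\dim(X\cup Y)=\dim X\cup\dim Y$ and $\dim(X\times Y)=\dim X+\dim Y$;
\item $\Dim X=(\dim X)^\sharp=\bigcup_f\dim f(X)$, where $f$ ranges over the definable maps from $X$ to products of geometric sorts.
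\end{enumerate}
\end{theo}

\begin{proof}
For $e=(x,g)\in X$, put $\rho(e)=(\dim(x/M),d(e/Mx))\in\N^3$. By \eqref{H} and Remark \ref{rem:pts}, $\dim X$ is the lower set generated by the $\rho(e)$.

(1) By Lemma \ref{lem:aux}, $K\cap\acl(Me)=K\cap\acl(Mx)$. So $\rho(e)$ depends only on $\acl(Me)$.

(2) The case of unions is clear. For products we have $\Dim(X_x\times Y_y)=\Dim X_x+\Dim Y_y$. We also have $\dim(xy/M)\leq\dim(x/M)+\dim(y/M)$, with equality for a suitable $M$-conjugate of $y$. The formula follows.

(3) We have $\rho(e)\in\Dim X$, so $(\dim X)^\sharp\subset\Dim X$. Conversely, let $(y,\gamma,\lambda)\in\acl(Me)$ be free over $M$, of type $(a,b,c)$. Then $y\in\acl(Mx)$. Put $(i,j)=d(x/My)$. By \eqref{eq:add} and \eqref{eq:abh},
\[
(b,c)\leq d(e/My)=(i,j)+d(e/Mx),\qquad i+j\leq\dim(x/M)-a .
\]
Hence $(a,b,c)\leq\rho(e)+(-i-j,i,j)$. This proves the first equality. It implies $\dim f(X)\subset\Dim f(X)\subset\Dim X$ for every $f$.

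Finally, $\dcl(Me)$ contains a tuple of type $\rho(e)$ free over $M$. So there is a definable partial map $X\to\Pi^{\rho(e)}$ with large image. We may delete coordinates, and convert coordinates in $K$ as in the proof of Theorem \ref{thm:Dim}. For each $s\in(\dim X)^\sharp$ this gives a partial map $f:X\to\Pi^s$ with large image. After extending $f$ by a constant, we have $s\in\dim f(X)$.
\end{proof}

\section{Dimension and dp-rank}\label{sec:dp}

Hypothesis \eqref{H} is not needed in this section.

\begin{theo}\label{thm:dp}
For every nonempty definable set $X$, we have $\dpr(X)=\dim_\N X$.
\end{theo}

\begin{proof}
The inequality $\geq$ is Lemma \ref{lem:lower}. Suppose that $\dpr(X)\geq n$. Fix a definable surjection $\pi:Y\to X$ with $Y\subset K^N$, defined over a finite set $A$. Choose formulas $\varphi_i$, rows $(w_{ij})_{j\in\Q}$ mutually indiscernible over $A$, and $e\in X$ such that
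\[
\varphi_i(e,w_{ij})\Longleftrightarrow j=0\qquad(1\leq i\leq n).
\]
Passing to a reduct cannot increase $\dim_\N$, so we may assume that the language is countable. Let $B=A\cup\{w_{ij}:j\neq0\}$. We shall prove that $|d(e/B)|\geq n$.

\emph{Step 1. There is $y\in\pi^{-1}(e)$ with $d(y/B)=d(e/B)$.}
Let $C=\acl(Be)$, a countable set. Let $g$ be a $C$-definable partial map from $\pi^{-1}(e)$ to $\Gamma$ or $k$. Among the types over $C$ in $\pi^{-1}(e)$, consider those at which $g$ is undefined or has a value in $C$. They form an open set. This set is dense, because every nonempty $C$-definable subset of $\Gamma$ or $k$ meets $C$. By Baire's theorem, some type lies in all these sets. A realization $y$ of it has $d(y/Be)=0$, and \eqref{eq:add} applies.

\emph{Step 2. Infinitesimal indices.}
Put $C_l=\acl(By_1\cdots y_l)$ for $0\leq l\leq N$. Pass to a saturated elementary extension of the structure formed by $K$, the order $\Q$ and the maps $j\mapsto w_{ij}$. Let $\mu$ be the convex set of indices infinitely close to $0$, including $0$. The rows $J_i=(w_{ij})_{j\in\mu}$ are mutually indiscernible over $B$, hence over $C_0$.

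By a \emph{block} we mean a finite tuple of entries of the array, with increasing indices in each row. Its \emph{shape} records the number of entries taken from each row. Saturation gives the following principle.
\begin{itemize}
\item[$(*)$] If a formula over $C_N$ holds for all blocks of a given shape with indices in $\mu$, then for some rational $\varepsilon>0$ it holds for all blocks of that shape with indices in $(-\varepsilon,\varepsilon)$.
\end{itemize}

\emph{Step 3. Suppose that the rows $(J_i)_{i\in R}$ are mutually indiscernible over $C_l$, and that $d(y_{l+1}/C_l)=0$. Then they are mutually indiscernible over $C_ly_{l+1}$.}

Let $p=\tp(y_{l+1}/C_l)$. In this step, blocks are taken from the rows in $R$. Say that a formula \emph{splits} $p$ if both it and its negation are consistent with $p$. Blocks of the same shape with indices in $\mu$ are conjugate over $C_l$. So it suffices to show that no formula $\psi(x,w)$ over $C_l$ splits $p$ when $w$ is such a block. Suppose that one does. It then does so for all blocks of that shape with indices in $\mu$.

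If $p$ is isolated, the condition ``$\psi(x,w)$ splits $p$'' is a formula in $w$ over $C_l$. By $(*)$ it holds for a block with nonzero rational indices. That block lies in $C_l$, which is absurd.

Otherwise Lemma \ref{lem:line}(1) applies to the line $K$. The realizations of $p$ form the intersection $W$ of a chain $\CC$ of $C_l$-definable balls, and $W$ contains no $C_l$-definable ball. One of the balls of $\psi(K,w)$ meets $W$ without containing it, and is therefore contained in $W$. Choose $\beta_0\in\CC$ such that the balls of $\psi(K,w)$ contained in $\beta_0$ are exactly those contained in $W$. Let $\beta(w)$ be the smallest ball containing all of them. Then $\beta(w)\subset W$, and $\beta(w)$ is the value at $w$ of a $C_l$-definable function $\beta$. By indiscernibility, $\beta(w)\subset W$ for all blocks of this shape with indices in $\mu$.

Let $\beta(w,w')$ be the smallest ball containing $\beta(w)$ and $\beta(w')$. Write $w<w'$ when every index of $w$ is below every index of $w'$. By $(*)$ there is a rational $\varepsilon>0$ such that, for indices in $(-\varepsilon,\varepsilon)$, the function $\beta$ is defined and the statement
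\begin{equation}\label{eq:nest}
\beta(w,w')\supsetneq\beta(w',w'')
\end{equation}
has the same truth value for all $w<w'<w''$. We evaluate it in two ways.

First let $w$ have negative rational indices, and let $w',w''$ have indices in $\mu$. Then $\beta(w)$ is $C_l$-definable, so $\beta(w,w')\not\subset W$, whereas $\beta(w',w'')\subset W$. Both balls contain $\beta(w')$, so \eqref{eq:nest} is true.

Next let $w,w'$ have indices in $\mu$, and let $w''$ have positive rational indices. Now $\beta(w,w')\subset W$ and $\beta(w',w'')\not\subset W$, so \eqref{eq:nest} is false. This contradiction completes Step 3.

\emph{Step 4. Conclusion.}
We go from $C_0$ to $C_N$, discarding rows so that the remaining ones stay mutually indiscernible. By Step 3 and Fact \ref{fact}(3), at most $|d(y_{l+1}/C_l)|$ rows are discarded between $C_l$ and $C_{l+1}$. No row is indiscernible over $C_N$, since $e\in C_N$. Hence
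\[
n\leq\sum_{l<N}|d(y_{l+1}/C_l)|=|d(y/B)|=|d(e/B)|\leq\dim_\N X .\qedhere
\]
\end{proof}

Together with \eqref{eq:gen}, this proves Theorem \ref{B}. It also gives Dim 0, so $\dim_\N$ satisfies Dim 0--Dim 5 on all definable sets.

\section{Dimension and coverings}\label{sec:cover}

\subsection{Solvable sets}

The following notion is a variant of the unary codes of Haskell, Hrushovski and Macpherson \cite{HHM06}.

\begin{defi}\label{def:solv}
An \emph{analysis} over $A$ is a finite sequence $u=(u_1,\dots,u_r)$ such that each $u_i$ lies in $\Gamma$ or in a line over $A_{i-1}=\acl(Au_1\cdots u_{i-1})$. We write $\iota(u/A)$ for the number of indices $i$ such that $\tp(u_i/A_{i-1})$ is not isolated.

A definable set $X$ is \emph{solvable} if it is defined over a model $M$ such that, for every $e\in X$, there is an analysis $u$ over $M$ with $\acl(Mu)=\acl(Me)$.
\end{defi}

Any larger model may then be used in place of $M$.

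\begin{lemme}
Definable sets in the geometric sorts are solvable.
\end{lemme}

\begin{proof}
Analyses can be concatenated, and $K$ is a line. So it suffices to treat elements of $\mathsf S_n$ and $\mathsf T_n$.

Let $\Lambda\subset K^n$ be a lattice, let $P$ be $\Lambda$ or $\mm\Lambda$, and let $\xi\in K^n/P$. Let $E_i$ be the span of the first $i$ basis vectors, and let $\xi_i$ be the image of $\xi$ in $K^n/(P+E_i)$. Then $\xi_{i-1}$ lies in the fibre above $\xi_i$, which is a torsor under
\[
(P+E_i)/(P+E_{i-1})\cong K/I_i .
\]
Here $I_i$ is the set of $i$-th coordinates of the elements of $P\cap E_i$, a ball around $0$. So $(\xi_{n-1},\dots,\xi_0)$ is an analysis over $\Lambda$, interdefinable with $\xi$. This reduces $\mathsf T_n$ to $\mathsf S_n$.

For $\Lambda\in\mathsf S_n$, put $\Lambda'=\Lambda\cap E_{n-1}$. Choose $(y,z)\in\Lambda\subset K^{n-1}\times K$ with $\gamma=v(z)$ minimal. The lattice $z^{-1}\Lambda'$ depends only on $\Lambda'$ and $\gamma$. The class $\xi$ of $y/z$ modulo $z^{-1}\Lambda'$ does not depend on the choice of $(y,z)$. As $\Lambda=\Lambda'+\OO\,(y,z)$, the lattice $\Lambda$ is interdefinable with $(\Lambda',\gamma,\xi)$. We conclude by induction on $n$ and the previous paragraph.
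\end{proof}

\subsection{The covering theorem}

We compare $\iota$ with the two quantities that we want to identify. The first lemma follows the construction of prime resolutions in \cite[Chapter 11]{HHM08}.

\begin{lemme}\label{lem:up}
Assume \eqref{H}. If $u$ is an analysis over a model $M$, then $u\in\acl(Mx)$ for some $x\in K^{\iota(u/M)}$.
\end{lemme}

\begin{proof}
Put $A_i=\acl(Mu_1\cdots u_i)$, and suppose that $A_{i-1}\subset\acl(Mx)$. By \eqref{H}, every nonempty $A_{i-1}$-definable set has a point in $\acl(Mx)$.

If $\tp(u_i/A_{i-1})$ is isolated, it is realized by some $u'\in\acl(Mx)$. Take an automorphism $\sigma$ over $A_{i-1}$ with $\sigma(u')=u_i$. Then $A_i\subset\acl(M\sigma(x))$, and the length of the tuple has not changed.

Otherwise we add one coordinate $y\in K$ to $x$. If $u_i\in\Gamma$, we choose it with $v(y)=u_i$. If $u_i$ lies in a line, we take a point $u'\in\acl(Mx)$ of that line and choose $y$ with $u_i=u'+y$.
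\end{proof}

A non-isolated step need not contribute to $d(u/A)$, because $u_i$ may be as in Lemma \ref{lem:line}(1). The next lemma shows that all such steps can be made to contribute at once, by moving $u$ inside a given definable set.

\begin{lemme}\label{lem:down}
Let $A=\acl(A)$ and let $u$ be an analysis over $A$. Every $A$-definable set $Z$ containing $u$ contains some $u'$ with $|d(u'/A)|\geq\iota(u/A)$.
\end{lemme}

\begin{proof}
We use induction on the length of $u$, the case of length $0$ being trivial. The sequence $(u_2,\dots,u_r)$ is an analysis over $A_1=\acl(Au_1)$. Let $\iota'$ be its number of non-isolated steps. By induction, the fibre $Z_{u_1}$ contains some $z$ such that $d(z/Au_1)=(b,c)$ with $b+c\geq\iota'$. If $\tp(u_1/A)$ is isolated, then $u'=(u_1,z)$ works.

Suppose that it is not isolated. Choose a tuple of type $(0,b,c)$ in $\dcl(Au_1z)$ that is free over $Au_1$. It has the form $f(u_1,z)$ for an $A$-definable partial map $f:Z\to\Gamma^b\times k^c$. Consider
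\[
U=\{u_1' : f(u_1',Z_{u_1'})\text{ is large}\},
\]
where $u_1'$ ranges over the line containing $u_1$, or over $\Gamma$. This set is $A$-definable and contains $u_1$.

There is $u_1'\in U$ with $d(u_1'/A)\neq0$. In the case of a line, this is Lemma \ref{lem:line}(2). In the case of $\Gamma$, take $u_1'=u_1$. By the definition of $U$, there is $z'\in Z_{u_1'}$ such that $f(u_1',z')$ is free over $Au_1'$. Now \eqref{eq:add} gives
\[
|d(u_1'z'/A)|\geq1+b+c\geq\iota(u/A).\qedhere
\]
\end{proof}

\begin{theo}\label{thm:cover}
Assume \eqref{H}. Let $X$ be solvable and nonempty, and let $\pi:Y\to X$ be a definable surjection with $Y\subset K^N$. There is a definable $Y'\subset Y$ such that $\pi(Y')=X$ and $\dim_\N Y'=\dim_\N X$. It can be chosen over any model over which $\pi$ is defined.
\end{theo}

\begin{proof}
Let $M$ be a model as in Definition \ref{def:solv} over which $\pi$ is defined, and put $n=\dim_\N X$. Let $e\in X$, and let $u$ be an analysis with $\acl(Mu)=\acl(Me)$.

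Choose a formula $\theta$ over $M$ such that $\theta(e,u)$ holds and $\theta(e',\cdot)$ has finitely many solutions for every $e'$. Apply Lemma \ref{lem:down} to $Z=\{u':\exists e'\in X\ \theta(e',u')\}$. We obtain $e'\in X$ and $u'\in\acl(Me')$ with
\[
\iota(u/M)\leq|d(u'/M)|\leq|d(e'/M)|\leq n .
\]
By Lemma \ref{lem:up}, $e\in\acl(Mx)$ for some $x\in K^n$. By \eqref{H}, the fibre $\pi^{-1}(e)$ has a point $y\in\acl(Mx)$. As $\dim(y/M)\leq n$, this point lies in an $M$-definable subset of $Y$ of dimension at most $n$.

The images of these subsets cover $X$, so by saturation finitely many of them do. Let $Y'$ be the corresponding union. Its dimension is at most $n$, and it is at least $n$ by Theorem \ref{thm:Dim}(1). The last assertion holds because the required properties of $Y'$ are first order in its parameters.
\end{proof}

\subsection{Definability and uniqueness}

\begin{cor}\label{cor:def}
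Assume \eqref{H}. If $(X_\tau)$ is a definable family of nonempty solvable sets, then $\{\tau:\dpr(X_\tau)\geq n\}$ is definable for every $n$.
\end{cor}

\begin{proof}
By Theorem \ref{thm:dp} we may replace $\dpr$ by $\dim_\N$. Let the family be $A$-definable. The inequality $\dim_\N X_\tau\geq n$ is witnessed by a correspondence with finite fibres and large image. By Theorem \ref{thm:cover}, its negation is witnessed by a surjection from a subset of some $K^N$ of dimension less than $n$.

In both cases, fix the formula defining the witness and a bound on the finite fibres, if any. The existence of suitable parameters is then an $A$-definable condition on $\tau$. So our set and its complement are both unions of $A$-definable sets, and compactness applies.
\end{proof}

\begin{cor}\label{cor:uniq}
Assume \eqref{H}. Let $\delta$ be an $\N$-valued function on the nonempty definable sets in the geometric sorts that satisfies Dim 0, Dim 1, Dim 3, Dim 4 and Dim 5. Then $\delta=\dim_\N$.
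\end{cor}

\begin{proof}
Theorem \ref{thm:cover}, Dim 1 and Dim 3 give $\delta(X)\leq\dim_\N X$.

Conversely, by \eqref{eq:gen} and Lemma \ref{lem:box}, a definable subset of $X$ maps onto a set $V\times W\subset\Gamma^b\times k^c$, with $V$ a product of intervals, $W$ large and $b+c=\dim_\N X$. By Dim 0 and Dim 5, we have $\delta(V)\geq b$ and $\delta(k^c)\geq c$. Since $k$ is strongly minimal, $c+1$ independent generic translates of $W$ cover $k^c$. So $\delta(W)\geq c$ by Dim 3 and Dim 4. Hence $\delta(X)\geq\delta(V\times W)\geq b+c$.
\end{proof}

The second half of this proof uses neither \eqref{H} nor solvability. So, on all interpretable sets of any $C$-minimal field, $\dim_\N$ is the least solution of the axioms.

\section{Imaginaries of the analytic setting}\label{sec:ex}

Let $K_0$ be the completed algebraic closure of $\mathbb C((t))$, with Lipshitz's structure, and suppose that $K\succ K_0$. The binomial series defines $u^\alpha$ uniformly for $u\in1+\mm$ and $\alpha\in\OO$. Put
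\[
X_\alpha=(\OO^\times)^2\big/\{(u,u^\alpha):u\in1+\mm\}.
\]
Quotients by graphs of this kind are the source of the imaginaries found in \cite{HHM13}; see also \cite{HHP25}. We write $\bar x$ for $\res(x)$.

Each $X_\alpha$ is solvable. Indeed, the class of $(x,y)$ determines $\bar x,\bar y\in K/\mm$. The fibre above $(\bar x,\bar y)$ is a torsor under $1+\mm$, which the logarithm identifies with $\mm$. This fibre embeds in the induced torsor under $K$, which is a line. So Theorem \ref{thm:cover} and Corollary \ref{cor:def} apply to the family $(X_\alpha)$. They have no counterpart for the whole mixed dimension.

\begin{prop}
The set $\{\alpha\in\OO:(1,0,1)\in\Dim X_\alpha\}$ is not definable.
\end{prop}

\begin{proof}
We show that its image in $k$ is $\Q$, which contradicts strong minimality if the set is definable. If $\alpha=p/q\in\Q$, then $(x,y)\mapsto(y^q/x^p,\bar x)$ induces a surjection $X_\alpha\to\OO^\times\times k^\times$. So $(1,0,1)\in\Dim X_\alpha$.

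Now let $\bar\alpha\notin\Q$, and let $M$ be a model containing $\alpha$. Suppose that $e\in X_\alpha$ and that $(z,\lambda)\in K\times k$ lies in $\acl(Me)$ and is free over $M$. Let $M'$ be the model $K\cap\acl(Mz)$. For every $(x,y)$ in the class $e$, we have $\dim(xy/M')\leq1$ and $\lambda\in\acl(M'xy)\setminus\acl(M')$. By \eqref{eq:abh}, $d(xy/M')=(0,1)$.

By quantifier elimination, $k$ is a pure field. So $(\bar x,\bar y)$, which depends only on $e$, is a zero of a nonzero polynomial over the residue field of $M'$. Lift it to a polynomial $Q=\sum q_{ij}T_1^iT_2^j$ with integral coefficients in $M'$. On the class $e$, the function $v(Q(x,y))$ takes positive values, all in $\Gamma(M')\cup\{\infty\}$. By saturation it takes finitely many. Hence there is $\varepsilon>0$ such that
\begin{equation}\label{eq:eps}
v\big(Q(xu,yu^\alpha)\big)\geq\varepsilon\qquad\text{for all }u\in1+\mm .
\end{equation}

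For a fixed degree of $Q$, the existence of $Q,x,y,\alpha,\varepsilon$ satisfying \eqref{eq:eps}, with $\bar Q\neq0$ and with distinct exponents $i+j\bar\alpha$, is a first-order statement. So we may assume that these data lie in $K_0$. Put $u=1+h$. Then $Q(xu,yu^\alpha)$ is a power series in $h$ with integral coefficients, and its reduction is
\[
\sum\bar q_{ij}\,\bar x^i\bar y^j(1+h)^{i+j\bar\alpha}.
\]
This reduction is nonzero, because the series $(1+h)^{i+j\bar\alpha}$ are eigenvectors of $(1+h)\,d/dh$ for distinct eigenvalues. If its order is $r$, then $v(Q(xu,yu^\alpha))=r\,v(h)$ whenever $v(h)>0$ is small enough. This contradicts \eqref{eq:eps}.
\end{proof}

\begin{rem}
Two questions are left open. The first is whether Theorem \ref{thm:cover} holds for every interpretable set of the analytic setting; we know of no counterexample. The second is whether the whole set $\dim X$ is definable in families on the geometric sorts.
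\end{rem}

\end{document}
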